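\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
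\DeclareMathOperator{\dv}{div}

\title{Lagrangian fibrations on the Kummer varieties of root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A root system $\Phi$ and an abelian surface $A$ determine a symplectic
variety $K_\Phi A$, which in type $A$ is a generalized Kummer variety.
We extend Gulbrandsen's fibration theorem to these varieties: a
primitive curve of genus $h+1$ on $A$, where $h$ is the Coxeter number,
gives a rational Lagrangian fibration over Looijenga's weighted
projective space $\PP(g_0,\dots,g_r)$. For simply laced $\Phi$ we find
the base of every Lagrangian fibration on every projective deformation
of $K_\Phi A$, apart from one monodromy orbit in type $E_7$. An isotropic
class of divisibility $m$ gives the weights $g_i/\gcd(g_i,m)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective primitive symplectic variety of dimension $2r$
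with $\QQ$-factorial terminal singularities, and let $q$ be its
Beauville-Bogomolov form. Our reference for these notions is Bakker and
Lehn \cite{BL}. A \emph{fibration} of $X$ is a surjective map
$f\colon X\to B$ with connected fibres, where $B$ is normal and
projective and $0<\dim B<2r$. Such a map is Lagrangian and
equidimensional, and $B$ is a $\QQ$-factorial klt variety of dimension
$r$ and Picard number one \cite{Schwald}.

\begin{definition}
A \emph{model} of $X$ is a variety of the same kind which is birational
to $X$. A \emph{rational fibration} of $X$ is a rational map $X\rto B$
which becomes a fibration on some model.
\end{definition}

We call a Weil divisor class $\ell$ \emph{isotropic} if $\ell\ne0$ and
$q(\ell)=0$, and \emph{movable} if it lies in the closure of the movable
cone. Every rational fibration has the form $X\rto\Proj R(X,\ell)$,
where $\ell$ is primitive, isotropic and movable, and
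\[
R(X,\ell)=\bigoplus_{k\ge0}H^0(X,\OO_X(k\ell)).
\]

\begin{question}\label{q}
Does every such class define a rational fibration, and what is the ring
$R(X,\ell)$?
\end{question}

Gulbrandsen \cite{Gul} proved that the generalized Kummer variety
$K^nA$, $n>2$, has a rational fibration over $\PP^{n-1}$ if the abelian
surface $A$ contains a curve of genus $n+1$. Yoshioka \cite{Yos} and
Matsushita \cite{MatIso} later answered question \ref{q} for all
deformations of $K^nA$. For smooth $X$ in general, existence has
recently been proved by Engel and Mauri \cite{EM} and by OpenAI
\cite{OAIsyz}, and the base is $\PP^r$ by \cite{OAIbase}. Singular cases
were treated by Onorati and R\'ios Ortiz \cite{OR} and Buelli \cite{Bue}
for moduli spaces of sheaves, and by Nanni \cite{Nan} for Nikulin
orbifolds.

Here we view Gulbrandsen's theorem as a statement about the root system
$A_{n-1}$. Let $\Phi$ be an irreducible reduced root system of rank
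$r\ge2$, with coroot lattice $Q$, Weyl group $W$ and Coxeter number $h$.
The \emph{Kummer variety} $K_\Phi A$ is a $\QQ$-factorial
terminalization
\[
K_\Phi A\to (A\otimes Q)/W.
\]
These quotients are discussed by Alexeev \cite{Ale}. For $\Phi=A_{n-1}$
we get $K^nA$, and $h=n$. In types $D$ and $E$ the variety $K_\Phi A$ is
singular. Put $g_0=1$, and let $g_1,\dots,g_r$ be the coefficients, in
the basis of simple coroots, of the coroot of the highest root. We
write
\[
\PP_{\Phi,m}=\PP\Big(\frac{g_0}{\gcd(g_0,m)},\dots,
\frac{g_r}{\gcd(g_r,m)}\Big).
\]

\begin{theorem}\label{thm:fib}
Let $C\subset A$ be a curve of arithmetic genus $h+1$, and let $m$ be the
largest integer dividing its class. Assume that $m=1$, or that $\Phi$ is
simply laced and different from $E_7$. Then there is a rational
fibration
\[
K_\Phi A\rto\PP_{\Phi,m}.
\]
\end{theorem}

In the simply laced case we prove more. Normalize $q$ to be integral and
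primitive on $\Lambda=H^2(X_\reg,\ZZ)$, and define the
\emph{divisibility} $m$ of $\ell$ by $q(\ell,\Lambda)=m\ZZ$.

\begin{theorem}\label{thm:ring}
Let $\Phi$ be simply laced, let $X$ be a projective locally trivial
deformation of $K_\Phi A$, and let $\ell$ be a primitive isotropic movable
class on $X$ of divisibility $m$. Then $m^2$ divides $h$. If
$(\Phi,m)\ne(E_7,3)$, then $R(X,\ell)$ is a polynomial ring on generators
of degrees $g_i/\gcd(g_i,m)$, $0\le i\le r$, and $X\rto\PP_{\Phi,m}$ is a
rational fibration.
\end{theorem}

The bases are as follows, with exponents denoting repeated weights.
\[
\begin{array}{c|c|l|l}
\Phi & h & m\text{ odd} & m\text{ even}\\ \hline
A_r & r+1 & \PP^r & \PP^r\\
D_r & 2r-2 & \PP(1^4,2^{r-3}) & \PP^r\\
E_6 & 12 & \PP(1^3,2^3,3) & \PP(1^6,3)\\
E_7 & 18 & \PP(1^2,2^3,3^2,4)\ \text{ if }m=1 & \\
E_8 & 30 & \PP(1,2^2,3^2,4^2,5,6) &
\end{array}
\]
Every $m$ with $m^2\mid h$ occurs. Thus the base is not determined by the
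deformation type of $X$ in type $E_6$, nor in type $D_r$ with $r$ odd.
Gulbrandsen's corollary on principally polarized surfaces extends
without exception:

\begin{corollary}\label{cor:principal}
Let $\Phi$ be simply laced and let $A$ be principally polarized of Picard
number one. The following conditions are equivalent.
\begin{enumerate}
\item There is a rational fibration $K_\Phi A\rto\PP^r$.
\item There is an isotropic divisor class on $K_\Phi A$.
\item The Coxeter number $h$ is a square.
\end{enumerate}
\end{corollary}

The proofs occupy section \ref{sec:construction}. In section
\ref{sec:E7} we show that the excluded classes in type $E_7$ also define
fibrations, but we do not determine their base.

The case $m=1$ rests on the theorem of Looijenga \cite{Loo} and Bernstein
and Schwarzman \cite{BS} on invariant theta functions. The strategy of
moving an isotropic class to a known one by monodromy is that of Markman
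\cite{MarLag} and Matsushita \cite{MatIso}; see also \cite{Wie,OR}. What
has to be added is a proof that the ring stays polynomial at special
points of the moduli space, and its computation when $m>1$. For smooth
$X$, constancy of the base under small deformations is proved in
\cite{OAIbase}, where Matsushita's theorem on higher direct images is
likewise applied to the tangent sheaf of the base. Type $A$ is known,
and is included for the sake of a uniform statement.

\section{Preparation}

The ground field is $\CC$. All deformations of symplectic varieties are
locally trivial, and their members are K\"ahler but need not be
projective. An open subset is \emph{big} if its complement has
codimension at least two.

\subsection{Deformations and cones}

Call a $\QQ$-factorial terminal primitive symplectic variety $X$ of
dimension $2r\ge4$ \emph{admissible} if
\[
b_2(X)\ge5,\qquad H_1(X_\reg,\ZZ)=0,\qquad
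H^2(X,\QQ)=H^2(X_\reg,\QQ).
\]
Locally trivial families are topologically locally trivial
\cite[prop.~5.1]{AV}. So admissibility is preserved by deformation (see
also \cite[lemma 5.20]{BL}), and the lattices $\Lambda=H^2(X_\reg,\ZZ)$
form a local system.

Let $\ell\in\Lambda$ be of type $(1,1)$. Some multiple $N\ell$ is the class
of a line bundle on $X$. By the Kummer sequence this bundle has a unique
$N$th root on $X_\reg$, whose direct image is a reflexive sheaf
$\OO_X(\ell)$. For projective $X$ this identifies the divisor class group
with $\Lambda\cap H^{1,1}$. The same construction applies to a small
deformation of $X$ in which $\ell$ stays of type $(1,1)$. Locally the
family is a product, and the root is given by a $\mu_N$-covering of the
smooth locus of one fibre. Hence the sheaves $\OO(k\ell)$ form flat
families.

We use the following results from the literature.

\begin{theorem}\label{thm:known}
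Let $X$ be projective and admissible, and let $\ell$ be an isotropic
divisor class in the closure of the positive cone.
\begin{enumerate}
\item The reflection in a prime divisor $G$ with $q(G)<0$ is a monodromy
operator \cite[thm.~1.6]{LMP}.
\item The class $\ell$ is movable if and only if $q(\ell,G)\ge0$ for all
prime divisors $G$. In that case it is nef on some model of $X$
\cite{LMP}. Passing to a model induces a parallel transport operator
\cite[thm.~6.16]{BL}.
\item Fix a marking of $X$, and consider its component in the marked
moduli space. The locus $\MM_\ell$ in this component where $\ell$ is of
type $(1,1)$ and lies in the closure of the positive cone is a connected
(non-Hausdorff) complex manifold \cite{BL,OR}.
\item If $N\ell$ is the pullback of a sufficiently ample line bundle under
a fibration, then its sections extend over a neighbourhood of $X$ in
$\MM_\ell$ \cite[thm.~A.1]{EFGMS}.
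\end{enumerate}
\end{theorem}

The nef model in (2) is obtained in the usual way. Wall divisors have
bounded square \cite{LMP}, so only finitely many walls cross the segment
from an ample class to $\ell$ \cite[prop.~3.4]{MY}.

Distinct prime divisors have nonnegative product under $q$. Note also
that finitely many reflections as in (1) make $\ell$ movable, since
reflecting in a divisor $G$ with $q(\ell,G)<0$ lowers the product of
$\ell$ with an ample class.

\begin{theorem}[{\cite{BM,MarLag,MatIso,Wie,Yos}; see
\cite[thm.~1.3]{DHMV}}]\label{thm:smooth}
If $X$ is a Hilbert scheme of points on a projective K3 surface or a
generalized Kummer variety, and $\ell$ is primitive, isotropic and
movable, then $\ell$ is the pullback of $\OO(1)$ under a fibration of a
model of $X$ over projective space.
\end{theorem}

\subsection{The lattice of a Kummer variety}\label{sec:lattice}

Until section \ref{sec:fibration}, $\Phi$ is simply laced. We identify
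roots with coroots, normalize $(\alpha,\alpha)=2$, and let $P$ be the dual
lattice of $Q$. Put $Y=A\otimes Q$ and $K=K_\Phi A$.

As $r\ge2$, every root maps $Q$ onto $\ZZ$. Hence the coinvariants $Q_W$
vanish, and the reflection in $\alpha$ has the connected fixed locus
$Y_\alpha=\ker(\alpha\colon Y\to A)$. All roots are conjugate, so $Y/W$
has one singular stratum of codimension two, of type $A_1$. Crepant
divisors over a symplectic quotient come from elements with a fixed
locus of codimension two. Thus $K\to Y/W$ has a single exceptional
divisor $E$, and $-E$ is relatively ample.

It follows that $K$ is the relative $\Proj$ of the algebra whose $j$th
piece consists of the invariant functions vanishing to order $2j$ along
all $Y_\alpha$. This description is local and applies to any complex
$2$-torus $A$, and it gives a locally trivial family when $A$ varies. In
particular $\SL(H_1(A,\ZZ))=\SL_4(\ZZ)$ acts by monodromy operators.

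A big smooth open subset $K^\circ\subset K$ equals $\widetilde Y/W$,
where $\widetilde Y$ is obtained from $Y$ by removing a subset of
codimension four and blowing up the $Y_\alpha$. The anti-invariant
functions on $\widetilde Y$ form a line bundle $\OO(-\epsilon)$ on
$K^\circ$, and $E=2\epsilon$.

For $L\in\NS(A)$, choose an integral bilinear form $\beta$ on $Q$ with
$2\beta(x,x)=(x,x)$, and let $\LL$ be the pullback of the Poincar\'e bundle
along $(1,\phi_L\otimes\beta)\colon Y\to Y\times\widehat Y$. It does not
depend on $\beta$, so it is $W$-invariant. Its class is
$L\otimes(\ ,\ )$, and it is the only invariant bundle in this class,
because $\Pic^0(Y)^W=\Hom(Q_W,\widehat A)=0$. We let $W$ act trivially on
its fibre at the origin. Then $\LL$ descends to $K^\circ$, and we denote
its class there by $L$. For $k\ge0$ we have
\begin{equation}\label{eq:sections}
H^0(K,L-k\epsilon)=\left\{s\in H^0(Y,\LL)\ \middle|\
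\begin{array}{l} w^*s=\det(w)^ks\text{ for all }w\in W,\\
\operatorname{ord}_{Y_\alpha}s\ge k\text{ for all }\alpha\in\Phi
\end{array}\right\}.
\end{equation}

\begin{proposition}\label{prop:lattice}
The variety $K$ is admissible, and
\[
\Lambda=H^2(A,\ZZ)\oplus\ZZ\epsilon,\qquad q(L-k\epsilon)=L^2-2hk^2 .
\]
\end{proposition}

\begin{proof}
There is no invariant holomorphic $1$-form on $Y$, and up to scale there
is one invariant holomorphic $2$-form $\sigma$. So $K$ is primitive
symplectic.

Let $U=K^\circ\setminus E$. Then $H^1(U,\ZZ)=0$ and
$H^2(U,\ZZ)=H^2_W(Y,\ZZ)$. The terms contributing to this group are
\[
H^2(W,\ZZ)=\ZZ/2,\quad H^1(W,H^1(Y,\ZZ))=0,\quad
H^2(Y,\ZZ)^W=H^2(A,\ZZ).
\]
The middle one vanishes because $H^1(W,P)=\Hom(Q_W,\RR/\ZZ)$. The first
is generated by $\epsilon$. The last lifts to $K^\circ$ by the construction
of $\LL$, which also works for topological line bundles. The kernel of
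restriction from $K^\circ$ to $U$ is generated by $E$. Hence
$\Lambda=H^2(K^\circ,\ZZ)$ is generated by $H^2(A,\ZZ)$ and $\epsilon$, and
rationally all these classes come from $K$. The formula for $q$ will show
that they are independent, so that $\Lambda$ is torsion free and
$H_1(K_\reg,\ZZ)=0$. The map $H^2(K,\QQ)\to\Lambda\otimes\QQ$ is injective
since $K$ has rational singularities.

By $\SL_4(\ZZ)$-invariance, $\epsilon$ is orthogonal to $H^2(A,\ZZ)$, on
which $q$ is a multiple of the intersection form. On $(1,1)$-classes,
$q(\xi)$ is proportional to $\int\xi^2(\sigma\bar\sigma)^{r-1}$, and we
compute this integral on $Y$ with constant forms. Let
$\gamma_1,\dots,\gamma_r$ be orthonormal coordinates on $Q\otimes\RR$, and
put $c=\int_Y\gamma_1^*[\mathrm{pt}]\,(\sigma\bar\sigma)^{r-1}$. We have
$c_1(\LL)=\sum\gamma_i^*L$ and $\sigma=\sum\gamma_i^*\sigma_A$, so the
integral for $L$ is $rcL^2$. The class $\epsilon$ pulls back to the
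exceptional divisor of the blowup, whose square pushes forward to
$-\sum_{\alpha>0}[Y_\alpha]$. There are $rh/2$ positive roots, and each
$[Y_\alpha]=\alpha^*[\mathrm{pt}]$ contributes $(\alpha,\alpha)^2c=4c$. So
the integral for $\epsilon$ is $-2hrc$.
\end{proof}

\subsection{Theta functions on a product}\label{sec:theta}

Let $A=T\times T'$, where $T$ and $T'$ are non-isogenous elliptic curves.
We write points of $Y$ as $(x,x')$, with $x\in T\otimes Q$ and
$x'\in T'\otimes Q$. Let $F$ and $F'$ be the pullbacks to $A$ of a point of
$T$ and of $T'$, and put
\[
(a,b,k)=aF+bF'-k\epsilon,\qquad\text{so that}\quad q(a,b,k)=2ab-2hk^2 .
\]
The sections of the bundle $\LL$ belonging to $aF$ are the theta functions
of \emph{level} $a$ on $T\otimes Q$. They form the permutation module
$\CC[P/aQ]$ of $W$.

\begin{theorem}[\cite{Loo,BS}]\label{thm:looijenga}
The ring $R(K,F)$ of invariant theta functions is a polynomial ring on
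generators of degrees $g_0,\dots,g_r$.
\end{theorem}

Let $\theta$ denote the equation of the origin on an elliptic curve. The
product $\prod_{\alpha>0}\theta(\alpha(x'))$ is anti-invariant of level $h$,
and vanishes to order one along each $Y_\alpha$. It defines a prime
divisor
\[
D\subset K\qquad\text{of class }(0,h,1).
\]
Exchanging the factors gives a prime divisor $D^*$ of class $(h,0,1)$.

By \eqref{eq:sections}, $h^0(a,b,1)$ is the number of $W$-orbits of pairs
$(\lambda,\mu)\in P/aQ\times P/bQ$ whose stabilizer lies in $\ker(\det)$.
We call such pairs \emph{good}. The stabilizer of $\lambda$ is the Weyl
group of
\[
\Psi=\{\alpha\in\Phi\mid(\alpha,\lambda)\in a\ZZ\}.
\]
The orbits of $\lambda$ correspond to the solutions of $\sum c_ig_i=a$ in
integers $c_i\ge0$, and the diagram of $\Psi$ consists of the nodes of the
affine diagram with $c_i=0$. We need two observations.
\begin{itemize}
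\item[(a)] If a component of $\Psi$ has Coxeter number greater than $b$,
then every $\mu$ is fixed by a reflection in $W(\Psi)$. So there is no
good pair with this $\lambda$.
\item[(b)] If $(\alpha,\mu)\notin b\ZZ$ for all $\alpha\in\Psi$, then
$w\mapsto(w\mu-\mu)/b$ embeds the stabilizer of the pair in $Q/\ZZ\Psi$.
Indeed, $\mu/b$ has trivial stabilizer in the affine Weyl group of $\Psi$.
\end{itemize}

\begin{lemma}\label{lem:prime}
Let $a\le3$ and $a,b<h$. Assume that $(a',b',1)$ is not effective
whenever $2\le a'\le a$, $2\le b'\le b$ and $(a',b')\ne(a,b)$. Then every
effective divisor of class $(a,b,1)$ is prime.
\end{lemma}

\begin{proof}
Let $(a_i,b_i,k_i)$ be the classes of the components other than $E$,
listed with multiplicity. They come from divisors on $Y$, so all entries
are nonnegative. As $E=(0,0,-2)$, we have $\sum a_i=a$, $\sum b_i=b$ and
$\sum k_i\ge1$. In particular neither $D$ nor $D^*$ occurs, and pairing
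with these two divisors gives $a_i,b_i\ge2k_i$. Thus some $k_i$ equals
$1$, and by assumption that component has class $(a,b,1)$.
\end{proof}

\section{Construction}\label{sec:construction}

We first show that it is enough to compute $R(X,\ell)$ for one
representative of each monodromy orbit. For $m=1$ a representative is
provided by theorem \ref{thm:looijenga}. In type $D$ we then compare with
the Hilbert scheme of a Kummer surface. In type $E_6$ we find a
hypersurface in the base over which the fibration reduces to one of type
$A_5$.

\subsection{Deforming the section ring}

In this subsection $X$ is projective and admissible, and $\ell$ is
primitive, isotropic and movable. We write $R=R(X,\ell)$. Let $S$ be a
polynomial ring on generators of degrees $d_0=1,d_1,\dots,d_r$, any $r$ of
which have no common factor, and put $d=\sum d_i$. All the weight systems
in theorems \ref{thm:fib} and \ref{thm:ring} are of this kind.

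\begin{proposition}\label{prop:deform}
Let $(X_0,\ell_0)$ be another such pair, and suppose that a parallel
transport operator takes $\ell_0$ to $\ell$. If $R(X_0,\ell_0)\cong S$, then
$R\cong S$ and $X\rto\Proj R$ is a rational fibration.
\end{proposition}

In the next three lemmas we assume that $\ell$ is semiample, with
fibration $f\colon X\to B=\Proj R$.

\begin{lemma}\label{lem:ufd}
The ring $R$ is factorial.
\end{lemma}

\begin{proof}
It is normal, so it suffices to show that a homogeneous prime
$\mathfrak p$ of height one is principal. Let $V\subset B$ be the
corresponding divisor, and $G$ the smallest positive rational multiple of
$f^*V$ which is integral. Since $B$ has Picard number one and $\ell$ is
primitive, $G=\dv(u)$ for some $u\in R$. If $s\in\mathfrak p$ is
homogeneous, a power of $s$ comes from a line bundle on $B$. So the part
of $\dv(s)$ over $V$ is a positive multiple of $G$, and $u$ divides $s$.
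\end{proof}

\begin{lemma}\label{lem:const}
For all $i$ and all $j\ge0$, the function $t\mapsto h^i(X_t,j\ell)$ on
$\MM_\ell$ is constant near $X$.
\end{lemma}

\begin{proof}
Take $N>j$ sufficiently divisible, and a general section of $N\ell$. It
extends to the nearby fibres by theorem \ref{thm:known}(4), and defines a
flat family of cyclic covers
\[
Z_t=\Spec\bigoplus_{k=0}^{N-1}\OO_{X_t}(-k\ell).
\]
The central fibre $Z$ is projective and klt, so
$H^i(Z,\CC)\to H^i(Z,\OO_Z)$ is onto \cite[thm.~12.3]{KolSh}. We now
argue as Du Bois and Jarraud \cite{DJ}: classes in $H^i(Z,\CC)$ extend to a
neighbourhood of $Z$, so all base change maps for the structure sheaf are
onto. The same holds for its summand $\OO(-j\ell)$, and therefore the
numbers $h^i(X_t,-j\ell)$ are constant. This summand is Cohen-Macaulay,
because $\OO_Z$ is, so Serre duality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:der}
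Suppose that $R$ has the same Hilbert series as $S$. Then, for $k>-d$,
\[
\dim\Der(R)_k\le\dim R_k+h^{r-1}(X,(k+d)\ell),
\]
with equality if $R\cong S$.
\end{lemma}

\begin{proof}
We claim that $\CC^*$ acts freely on a big open subset of $\Spec R$.
Otherwise there are a prime element $u$ and an integer $e>1$ such that
$R/(u)$ lives in degrees divisible by $e$. As $R_1\ne0$, the element $u$
has degree one. Then $R/(u)$ has Hilbert series
$\prod_{i\ge1}(1-t^{d_i})^{-1}$, so $e$ divides $d_1,\dots,d_r$, a
contradiction.

The singular locus of $X$ is a finite union of symplectic leaves of
dimension at most $2r-4$. Functions pulled back from $B$ Poisson commute,
so the image of each leaf has dimension at most $r-2$. There is thus a big
smooth open subset $B^\circ\subset B$ over which $X$ is smooth, $\OO_B(1)$ is
invertible and $f^*\OO_B(1)=\OO_X(\ell)$. By Matsushita's theorem
\cite{MatHi}, for which we may use the noncompact version \cite{Schnell},
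we have on $B^\circ$
\begin{equation}\label{eq:mats}
R^if_*\OO_X(j\ell)\cong\Omega_B^{[i]}(j).
\end{equation}
Twists are taken in the reflexive sense.

To extend \eqref{eq:mats} to $B$, we check that the left side is reflexive.
Up to a line bundle from $B$, the sheaf $\OO_X(j\ell)$ is a summand of the
direct image of $\omega_Z$, with $Z$ as in lemma \ref{lem:const}. By
Koll\'ar's theorems \cite{Kol}, for every $j\in\ZZ$ the complex
$Rf_*\OO_X(j\ell)$ is the sum of its shifted cohomology sheaves, and these
are torsion free. By duality, the torsion sheaves
$\mathcal{E}xt^p(R^if_*\OO_X(j\ell),\omega_B)$, $p>0$, are summands of higher
direct images of $\OO_X(-j\ell)$. So they vanish, and
$R^if_*\OO_X(j\ell)$ is Cohen-Macaulay, hence reflexive.

By lemma \ref{lem:ufd}, $\OO_B(1)$ generates the class group of $B$. The
two leading coefficients of the Hilbert function then give
$\omega_B=\OO_B(-d)$. Hence $T_B(k)\cong\Omega^{[r-1]}_B(k+d)$, and
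$H^0(T_B(k))$ is a summand of $H^{r-1}(X,(k+d)\ell)$. The Euler sequence
\[
0\to R_k\to\Der(R)_k\to H^0(T_B(k))
\]
gives the inequality. If $R\cong S$, the last map is onto, and the summand
is the whole group by Bott vanishing on weighted projective space
\cite[sec.~2.3]{Dol}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:deform}]
Passing to models does not change the section rings, so we may assume
that $\ell_0$ and $\ell$ are nef. Their numerical dimension is $r$, by the
Fujiki relation. The class $\ell_0$ has Iitaka dimension $r$, so it is
semiample by Kawamata's theorem \cite{Kaw}. Regard $X_0$ and $X$ as points
of the connected manifold $\MM_\ell$. Each function $h^i(X_t,j\ell)$ takes its
minimum outside a nowhere dense closed analytic subset. By lemma
\ref{lem:const} it takes its minimum at $X_0$. Hence
$h^0(X,j\ell)\ge\dim S_j$, and $\ell$ is semiample as well. Applying lemma
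\ref{lem:const} at $X$, we get
\[
h^i(X,j\ell)=h^i(X_0,j\ell_0)\qquad\text{for all $i$ and all $j\ge0$.}
\]
Lemma \ref{lem:der}, applied to both varieties, now yields
\begin{equation}\label{eq:der}
\dim\Der(R)_k\le\dim\Der(S)_k
\end{equation}
for $k>-d$. Both sides vanish for $k=1-d$, as $r\ge2$. Multiplying by an
element of $R_1$, we see that they vanish for smaller $k$ too.

Consider the connected open subset of $\MM_\ell$ on which $h^0(X_t,j\ell)$ is
minimal for all $j\le k$. It contains $X_0$ and $X$. On this set, the number
of minimal generators of degree $k$ of the section ring is the corank of a
map of vector bundles. So outside a nowhere dense analytic subset it is at
most the corresponding number for $S$. Take a germ of a smooth curve
through $X$ which lies in none of these countably many subsets. It gives a
flat graded algebra $\cR$ over $O=\CC[[t]]$ with $\cR/t\cR=R$, finitely
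generated by Nakayama's lemma. The generic fibre of $\cR$ is a quotient of
$S\otimes\CC((t))$ with the same Hilbert series, so it is isomorphic to
$S\otimes\CC((t))$.

It remains to prove that $\cR$ is a trivial family. Put
$T^1=T^1(\cR/O,\cR)$, and consider the exact sequence of cotangent
cohomology
\[
0\to\Der_O(\cR)\xrightarrow{t}\Der_O(\cR)\to\Der(R)\to
T^1\xrightarrow{t}T^1 .
\]
The $O$-module $\Der_O(\cR)_k$ is free of rank $\dim\Der(S)_k$. By
\eqref{eq:der} the map to $\Der(R)$ is onto, so $T^1$ has no $t$-torsion.
But $T^1$ is a $t$-power torsion module, because the generic fibre is
smooth. Hence $T^1=0$.

The obstruction to extending $d/dt$ to a derivation of $\cR$ lies in $T^1$.
So there is an extension, which we may take of degree zero. It is a
connection on each of the free modules $\cR_k$. Its horizontal elements
form a graded subring isomorphic to $R$, and $\cR\cong R\otimes O$. Thus $R$
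has the same number of generators in each degree as $S$, and $R\cong S$.
\end{proof}

\subsection{Reduction of isotropic classes}

We begin the proof of theorem \ref{thm:ring}.

\begin{lemma}\label{lem:orbit}
Let $X$, $\ell$ and $m$ be as in theorem \ref{thm:ring}. Then $m^2\mid h$,
and a parallel transport operator takes $\ell$ to a class
\[
(m,\,hk^2/m,\,k),\qquad 0\le k\le m/2,\quad\gcd(k,m)=1,
\]
on $K_\Phi(T\times T')$.
\end{lemma}

\begin{proof}
Transport $\ell$ to a class $L-k\epsilon$ on this variety, and let $m'$ be the
largest integer dividing $L$. Then $\gcd(m',k)=1$ and $L^2=2hk^2$. Hence
$m'^2\mid h$ and $m=\gcd(m',2hk)=m'$. By the theory of elementary divisors,
an element of $\SL_4(\ZZ)$ brings the class to the form $(m,b,k)$, and
isotropy gives $b=hk^2/m$. The reflections in $E$ and $D$ are monodromy
operators. They take $(m,b,k)$ to
\[
(m,b,-k)\qquad\text{and}\qquad(m,\ b+h(m-2k),\ m-k),
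\]
so we can bring $k$ into the stated range.
\end{proof}

If $m=1$, the class in the lemma is $F$, which is nef. Theorem
\ref{thm:looijenga} and proposition \ref{prop:deform} then prove theorem
\ref{thm:ring}. This settles $E_8$, and $E_7$ apart from the excluded case.
In type $A$, for any $m$, we make the class movable by reflections and use
theorem \ref{thm:smooth} instead. It remains to treat $D_r$ with $m>1$ and
$E_6$ with $m=2$.

\subsection{Type $D_r$}

Let $m>1$. After deforming the abelian surface in lemma \ref{lem:orbit} and
applying reflections, we may assume that $X=K=K_\Phi A$ where $A$ has Picard
number one, and that $\ell=L-k\epsilon$ is movable, with $L$ ample of
divisibility $m$. Put $R=R(K,\ell)$.

Let $\Sigma$ be the Kummer K3 surface of $A$, and $M=\Sigma^{[r]}$. We have
$H^2(M,\ZZ)=H^2(\Sigma,\ZZ)\oplus\ZZ\delta$, with $q(\delta)=-h$. The sixteen
nodal curves define prime divisors $N_p\subset M$, $p\in A[2]$, of square
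$-2$. The natural map $\pi_*\colon H^2(A,\ZZ)\to H^2(\Sigma,\ZZ)$ doubles the
form, and its image is the orthogonal complement of the nodal curves. Put
\[
\lambda=\pi_*L-2k\delta,\qquad\lambda_0=\lambda/\gcd(m,2).
\]
The class $\lambda_0$ is primitive and isotropic.

The inclusion $Q\subset\ZZ^r$ gives an isogeny $Y\to A^r$ with kernel $A[2]$,
and
\[
Y/(A[2]\times W(B_r))=\operatorname{Sym}^r(A/\pm1).
\]
The stabilizer of a general point of $Y_\alpha$ lies in $W$. So there is an
\'etale Galois covering, with a group $\Gamma$ of order $32$, from a big open
subset of $K$ to a big open subset of $M\setminus\bigcup N_p$. It pulls
$\pi_*L$ back to $2L$ and $\delta$ to $\epsilon$, hence $\lambda$ to $2\ell$.
For a prime divisor $G\subset M$ with pullback $G'$ to $K$ we get
$q(\lambda,G)=q(\ell,G')\ge0$. Thus $\lambda_0$ is movable, and by theorem
\ref{thm:smooth} the ring $R_M=R(M,\lambda_0)$ is a polynomial ring on $r+1$
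linear forms.

Sections of multiples of $\lambda_0$ extend across the $N_p$, since near a
general point of $N_p$ this class comes from the symmetric product.
Therefore $R_M=R^\Gamma$ if $m$ is even. If $m$ is odd, $R_M$ consists of the
$\Gamma$-invariants in the even part of $R$, and these are the invariants of an
extension of $\Gamma$ by $\{\pm1\}$ acting on $R$. In both cases
\[
\Spec R\to\Spec R_M=\mathbb A^{r+1}
\]
is a finite quotient by a $2$-group. In particular $\ell$ has Iitaka
dimension $r$, so it is semiample on a model and $R$ is factorial.

\begin{lemma}\label{lem:branch}
Let $u\in R_M$ be irreducible and homogeneous. Its divisor on $M$ has the
form $eG+\sum c_pN_p$, where $G$ is prime and at most four $c_p$ are nonzero.
If $\Spec R$ is ramified over $u=0$, then $e$ is even and some $c_p$ is odd.
\end{lemma}

\begin{proof}
There is a component $G$ different from all $N_p$. It is orthogonal to
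$\lambda$, and $\lambda^\perp\subset\Pic(M)\otimes\QQ$ is spanned by $\lambda$
and the $N_p$. With $n_p=q(G,N_p)\ge0$, the divisor $2G+\sum n_pN_p$ is
therefore a multiple of $\lambda_0$. Each irreducible factor of its equation
in $R_M$ vanishes on $G$, so this equation is a power of $u$. This gives the
form of $\dv(u)$, with $c_p=en_p/2$.

Pairing with $G$ gives $\sum n_p^2=-2q(G)$. If this is nonzero, then $G$ is
exceptional, and $n_p'=-2n_p/q(G)$ is an integer \cite[cor.~3.6]{MarPex}.
From $\sum n_pn_p'=4$ we see that at most four $n_p$ are nonzero.

On $K$, the divisor of $u$ is $e$ times a reduced divisor. So the
ramification index, which is a power of $2$, divides $e$. Finally $e$ and the
$c_p$ are not all even, as $u$ is not a square in $R_M$.
\end{proof}

Suppose that $m$ is even, so that $k$ is odd. If a form $u$ of degree $j$
defines a component of the branch locus, then
\[
j(\tfrac12\pi_*L-k\delta)\equiv\sum c_pN_p\pmod{2H^2(M,\ZZ)}.
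\]
The coefficient of $\delta$ shows that $j$ is even. So a sum of between one
and four disjoint nodal curves is divisible by $2$ on $\Sigma$. This is
impossible, as such a sum has $8$ or $16$ terms \cite{Nik}. By purity of the
branch locus, $R=R_M$, as claimed.

Suppose that $m$ is odd. Since $L^2=2hk^2$ is divisible by $4$, an element of
$\SL_4(\ZZ)$ takes $L$ to a class congruent to $F$ modulo $2$. The elliptic
fibration with fibre $\pi_*F$ on the Kummer surface of a product has four
fibres of type $I_0^*$. Transporting them, we obtain a partition of $A[2]$
into sets $J_1,\dots,J_4$ of four elements such that the classes
\[
\xi_i=\tfrac12\Big(\lambda-\sum_{p\in J_i}N_p\Big)
\]
are integral. They have square $-2$, so $\xi_i$ or $-\xi_i$ is effective
\cite[thm.~9.17]{MarSur}. The second case cannot occur, because $\lambda$
moves and $\sum N_p$ does not.

We thus get linear forms $u_1,\dots,u_4\in R_M$ whose divisors have odd
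multiplicity exactly along the $N_p$, $p\in J_i$. In $R$ we have $u_i=s_i^2$
with $s_i\in R_1$. Every $N_p$ lies over one of the hyperplanes $u_i=0$, so by
lemma \ref{lem:branch} these contain all branch divisors.

The $s_i$ are eigenvectors of the Galois group, with eigenvalues $\pm1$. Their
characters are distinct, since $u_iu_j$ is not a square in $R_M$ for $i\ne j$.
So they are linearly independent. A quadratic form in four variables can be
written as $l_1l_2-l_3l_4$, and nonzero elements of $R_1$ are prime. By unique
factorization the $u_i$ are therefore linearly independent too. Complete them
to a basis $u_1,\dots,u_{r+1}$ of the linear forms. The finite extension
\[
\CC[s_1,\dots,s_4,u_5,\dots,u_{r+1}]\subset R
\]
is unramified in codimension one, as the $s_i$ are prime in $R$. By purity it
is an equality. This proves theorem \ref{thm:ring} in type $D_r$.

\subsection{Type $E_6$}

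Let $m=2$. By lemma \ref{lem:orbit} and proposition \ref{prop:deform}, it
suffices to prove that the class $\ell=(2,6,1)$ on $K=K_{E_6}(T\times T')$ is
movable, and that $R=R(K,\ell)$ is a polynomial ring with weights $(1^6,3)$.

\begin{lemma}\label{lem:E6count}
We have $\dim R_1\ge6$, and there is a prime divisor $G$ of class $(3,3,1)$.
\end{lemma}

\begin{proof}
We count good pairs as in section \ref{sec:theta}. Write $\rho$ for half the
sum of the positive roots and $\omega_i$ for the fundamental weights of a
subsystem.

There are three orbits in $P/2Q$ with $\Psi=A_5+A_1$. For these, $Q/\ZZ\Psi$
has order two and is generated by $(\omega_3,\omega_1)$. The vectors
$\mu=(\rho,j\omega_1)$, $j=1,3$, have product $9/2+j/2$ with this generator, so
they lie in $P$. They are in different $W(\Psi)$-orbits modulo $6Q$, as one
sees by pairing with the root of $A_1$. By (b), a nontrivial element of the
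stabilizer maps to $(\omega_3,\omega_1)$. Its first component is then the cube
of a $6$-cycle, and its second is a reflection, so its determinant is $1$.
This gives six good orbits in $P/2Q\times P/6Q$.

In $P/3Q$ there is an orbit with $\Psi=3A_2$. For $\mu=\rho\in\ZZ\Psi$ the
stabilizer has order dividing $3$, by (b). So $(3,3,1)$ is effective. At level
two, $\Psi$ is $E_6$, $D_5$ or $A_5+A_1$. By (a) and symmetry, none of
$(2,2,1)$, $(2,3,1)$, $(3,2,1)$ is effective, and lemma \ref{lem:prime}
applies.
\end{proof}

Recall that $D$ has class $(0,12,1)$. We find
\[
3\ell=D+2G,\qquad q(\ell,D)=q(\ell,G)=0,\qquad q(D,G)=12 .
\]
Hence $\ell$ is nonnegative on all prime divisors, so it is movable. Let
$z\in R_3$ be the equation of $D+2G$.

A homogeneous element $s\in R$ which vanishes on $D$ is divisible by $z$. To
see this, subtract from $\dv(s)$ the largest possible rational multiple of
$D+2G$. The remainder is effective, is orthogonal to $D$ and $G$, and omits one
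of them. Since $q(D,G)>0$, it omits both. So $G$ occurs in $\dv(s)$ with twice
the multiplicity of $D$.

Fix a root $\alpha$. Its orthogonal complement $Q'\subset Q$ is the root lattice
of type $A_5$. Put $Y'=A\otimes Q'$, and let $R'$ be the section ring of the class
$(2,3,1)$ on $K_{A_5}(T\times T')$.

\begin{lemma}\label{lem:restrict}
There is an injective homomorphism of graded rings $R/(z)\to R'$.
\end{lemma}

\begin{proof}
The divisor $D$ is the strict transform of the image of
\[
V=\{\alpha(x')=0\}=(T\otimes Q)\times(T'\otimes Q')\subset Y .
\]
View $s\in R_k$ as a section on $Y$ of level $(2k,6k)$, by \eqref{eq:sections}.
Inside $V$, the locus $Y_\alpha$ is the divisor of $\theta(\alpha(x))$, so
\[
\tilde s=s|_V\big/\theta(\alpha(x))^k
\]
is regular. It is zero exactly when $z$ divides $s$. Suppose it is nonzero. Its
divisor has degree $4k-4k=0$ on the elliptic curve $T\otimes\alpha$, and is
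therefore invariant under translation by this curve. The translates of $Y'$ by
this curve cover $V$, so $\tilde s|_{Y'}\ne0$.

For each root $\beta\ne\pm\alpha$, the section $\tilde s$ vanishes to order at
least $k$ along $Y_\beta\cap V$. If $(\beta,\alpha)\ne0$, the translates of
$Y_\beta\cap V$ by $T\otimes\alpha$ fill the divisor $\beta(x')=0$ in $V$. So
$\tilde s$ vanishes to order at least $k$ along that divisor.

The roots $\beta$ with $(\beta,\alpha)=\pm1$ restrict on $Q'$ to the twenty
weights in the orbit of $\omega_3$. These form ten pairs $\pm\mu$ of norm $3/2$,
and different pairs are not proportional. The product
$\Theta=\prod\theta(\mu(x'))$ over the ten pairs has level
$10\cdot\frac32\cdot\frac15=3$ in $x'$. It is $W(A_5)$-invariant, since its
divisor is, and anti-invariant theta functions have level at least $6$. Hence
\[
\tilde s|_{Y'}\big/\Theta^k
\]
is regular of level $(2k,3k)$ and transforms by $\det^k$ under $W(A_5)$. For
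every root $\gamma\in Q'$ it vanishes to order at least $k$ along $Y'_\gamma$,
on which $\Theta$ is not identically zero. So it lies in $R'_k$. The
construction is linear and multiplicative in $s$, and its kernel is $(z)$.
\end{proof}

By the last two lemmas, the isotropic class $(2,3,1)$ in type $A_5$ is
effective. In that type, every $\Psi$ at level two contains $A_2$, so $(2,2,1)$ is
not effective, by (a). By lemma \ref{lem:prime}, $(2,3,1)$ is the class of a prime
divisor, and so it is movable. Its divisibility is one. By the case $m=1$, the
ring $R'$ is a polynomial ring on six generators of degree one.

Since $\dim R_1\ge6$, the injection $R/(z)\to R'$ is an isomorphism. Thus $R$ is
generated by $z$ and six elements of degree one. It is a domain of dimension
seven, so these generators are algebraically independent. Theorem
\ref{thm:ring} is proved.

\subsection{The fibration}\label{sec:fibration}

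We prove theorem \ref{thm:fib}. Here $C^2=2h$. If $\Phi$ is simply laced, the
class $C-\epsilon$ is primitive and isotropic of divisibility $m$, and lies in the
closure of the positive cone. Reflections make it movable without changing its
divisibility, and theorem \ref{thm:ring} applies.

In type $C_r$, $r\ge2$, all $g_i$ equal $1$, we have $h=2r$, and $\Sigma^{[r]}$ is a
model of $K_\Phi A$. The class $2\pi_*C-\sum N_p-4\delta$ is isotropic, so the
result follows from theorem \ref{thm:smooth}.

Finally let $\Phi$ be $B_r$ with $r\ge3$, $F_4$ or $G_2$, and let $m=1$. Then $Q$
is the lattice $D_r$, $D_4$ or $A_2$ with its usual form, and every root still maps
$Q$ onto $\ZZ$. There are two orbits of roots, $c=1,2$. Let $n_c$ be the number
of positive roots in each and $\nu_c$ their norm.

The arguments of section \ref{sec:lattice} apply with two exceptional divisors
$E_c=2\epsilon_c$, one for each orbit, and with the two corresponding sign
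characters of $W$. To define the terminalization in families, we use a fixed
relatively ample combination of $E_1$ and $E_2$. We find that $K_\Phi A$ is
admissible, with an orthogonal decomposition
\[
\Lambda=H^2(A,\ZZ)\oplus\ZZ\epsilon_1\oplus\ZZ\epsilon_2,\qquad
q(\epsilon_c)=-n_c\nu_c^2/r,
\]
where $q$ is scaled to be the intersection form on $H^2(A,\ZZ)$.

On $K_\Phi(T\times T')$, the product of the $\theta(\alpha(x'))$ over the positive
roots in one orbit defines a prime divisor $D_c$ of class
$(n_c\nu_c/r)F'-\epsilon_c$. The two divisors are orthogonal, and the product of
the reflections in them takes $F$ to
\[
F+\sum_c\frac2{\nu_c}D_c=F+hF'-\sum_c\frac2{\nu_c}\epsilon_c .
\]
The classes $F+hF'$ and $C$ are primitive with the same square. So a parallel
transport operator takes $F$ to the class $C-\sum(2/\nu_c)\epsilon_c$ on
$K_\Phi A$. We make this class movable by reflections. Theorem
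\ref{thm:looijenga} holds for all root systems, so proposition
\ref{prop:deform} completes the proof of theorem \ref{thm:fib}.

\subsection{Principally polarized surfaces}

We prove corollary \ref{cor:principal}. Let $H$ be the principal polarization.
The pullback of a hyperplane under a fibration is isotropic, so (1) implies (2).
Every divisor class has the form $aH-k\epsilon$, with square $2a^2-2hk^2$, so (2)
implies (3). If $h=m^2$, then $\Phi$ is of type $A$ or $D$, and in type $D$ the
number $m$ is even. Thus $\PP_{\Phi,m}=\PP^r$, and theorem \ref{thm:fib}, applied
to a curve in $|mH|$, gives (1).

\section{On the remaining orbit}\label{sec:E7}

By lemma \ref{lem:orbit}, the classes excluded from theorem \ref{thm:ring} form a
single monodromy orbit, that of $(3,6,1)$ in type $E_7$. The following statement
uses the log abundance theorem of the recent preprint \cite{OAIab}, which says
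that $K_X+\Delta$ is semiample if it is nef and $(X,\Delta)$ is a projective log
canonical pair with rational boundary. Nothing above depends on it.

\begin{proposition}
In the case $(\Phi,m)=(E_7,3)$ of theorem \ref{thm:ring}, the class $\ell$ defines
a rational fibration.
\end{proposition}

\begin{proof}
In $P/3Q$ there is an orbit with $\Psi=A_5+A_2$. Here $Q/\ZZ\Psi$ has order three,
and half the sum of the positive roots of $\Psi$ lies in $P$. By (b) it gives a good
pair, so $(3,6,1)$ is effective. Every $\Psi$ has a component of Coxeter number at
least $6$ at level three, and at least $8$ at level two. By (a) and lemma
\ref{lem:prime}, $(3,6,1)$ is the class of a prime divisor, and so it is movable. On
a model where it is nef, it is semiample by \cite{OAIab}, applied to a small
multiple of this divisor. The first paragraph of the proof of proposition
\ref{prop:deform} carries semiampleness over to a model of $X$.
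\end{proof}

The formula of theorem \ref{thm:ring} predicts the base $\PP(1^4,2^3,4)$. We have
not proved this. By proposition \ref{prop:deform} it would suffice to compute the
section ring of $(3,6,1)$ on one product of elliptic curves.

\end{document}
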